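# Ni's general Schwarz lemmata without Bochner formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ni bounded the sum and the product of the $\ell$ largest squared singular values of the differential of a holomorphic map between Kähler manifolds. We give a short, self-contained proof of both bounds. If $Q$ is a block of the matrix of the differential in unitary frames, we use the trace and determinant of $Q^2$ in place of those of $Q^*Q$. These are holomorphic in $Q$, so one linear Taylor expansion replaces both Bochner formulas of the original proof. No comparison theorem is used, and the hypotheses at infinity are slightly weakened.

## 1. The theorem

Let $f:(M^m,g)\to(N^n,h)$ be a holomorphic map between connected Kähler manifolds, and fix $1\le\ell\le m$. The singular values $\lambda_1\ge\dots\ge\lambda_m\ge0$ of $\partial f$ are continuous functions on $M$. Put
$$
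\sigma_\ell=\lambda_1^2+\dots+\lambda_\ell^2,\qquad
\pi_\ell=\lambda_1^2\cdots\lambda_\ell^2=\|\Lambda^\ell\partial f\|_0^2,\qquad
\ell'=\min\{\ell,\dim f(M)\},
$$
where $\dim f(M)$ is the maximal rank of $\partial f$.

At the centre of holomorphic normal coordinates we have $g_{i\bar j}=\delta_{ij}$, $dg_{i\bar j}=0$ and $R_{i\bar jp\bar q}=-\partial_p\partial_{\bar q}g_{i\bar j}$. An *$\ell$-frame* is an orthonormal family $e=(e_1,\dots,e_\ell)$ of $(1,0)$-vectors at a point. A bound on $H$, $\operatorname{Ric}_\ell$ or $S_\ell$ means that bound on, respectively,
$$
R_{1\bar11\bar1},\qquad \sum_{j\le\ell}R_{1\bar1j\bar j},\qquad \sum_{i,j\le\ell}R_{i\bar ij\bar j}
$$
in every $\ell$-frame (for $H$, every $1$-frame). We write $\Delta_e\phi=\sum_{j\le\ell}\partial\bar\partial\phi(e_j,\bar e_j)$.

**Theorem.** *Assume one of the following.*

- **(A)** *$M$ is complete, and there is $B\ge0$ with $\sum_{j\le\ell}R^M(X,\bar X,e_j,\bar e_j)\ge-B|X|^2$ for all $(1,0)$-vectors $X$ and $\ell$-frames $e$ at the same point.*
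- **(B)** *There are a proper $C^2$ function $\rho:M\to[1,\infty)$ and a constant $C$ with $|\partial\rho|\le C\rho$ and $\Delta_e\rho\le C\rho$ for all $\ell$-frames $e$.*

*Let $K\ge0$ and $\kappa>0$.*

**(i)** *If $\operatorname{Ric}^M_\ell\ge-K$ and $H^N\le-\kappa$, then $\displaystyle\sigma_\ell\le\frac{2\ell'}{\ell'+1}\frac K\kappa$. In particular, $f$ is constant if $K=0$.*

**(ii)** *If $S^M_\ell\ge-K$ and $\operatorname{Ric}^N_\ell\le-\kappa$, then $\displaystyle\pi_\ell\le\Big(\frac K{\ell\kappa}\Big)^\ell$. In particular, $f$ has rank less than $\ell$ if $K=0$.*

This contains Ni's theorem [9, Theorem 1.4]. There $M$ is complete and satisfies one of three conditions.

- $M$ is compact. Then (B) holds with $\rho=1$.
- The bisectional curvature is bounded below. Then (A) holds.
- Some exhaustion function satisfies $|\partial\rho|+[\sqrt{-1}\partial\bar\partial\rho]_+=o(\rho)$. Then (B) holds after adding a constant to $\rho$. In fact $O(\rho)$ suffices.

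For $\ell=m$, the curvature condition in (A) is a lower Ricci bound. So Ni's refinement for that case is included too.

### Previous results

The subject goes back to Ahlfors [1] and, for complete manifolds, to Yau [14]. For $\ell=m$, part (i) is due to Royden [12]. Part (ii) for $\ell=m$ is due to Ni [10], and extends the equidimensional volume estimate (see Mok–Yau [8]). For $\ell=1$, see Chen–Cheng–Lu [4], Royden [12] and Ni [10].

Ni's proof for general $\ell$ is the simplest I know of. It supports $\sigma_\ell$ and $\pi_\ell$ from below by a partial trace $U_\ell$ and a partial determinant $W_\ell$ of $f^*h$. Its core is a pair of $\partial\bar\partial$-Bochner formulas, one for $\log U_\ell$ and one for $\log W_\ell$ [9, Proposition 3.1]. Each computation produces terms of both signs that are quadratic in the second derivatives of $f$. These are handled by Cauchy–Schwarz in the first case and by a cancellation in the second. The proof ends with Royden's averaging inequality, a cutoff, and the complex Hessian comparison theorem of Li–Wang [7].

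Later extensions use the same supports and their Bochner formulas. Tang [13] treats compact Hermitian domains, and Pang–Sha–Ren [11, §5] treat bundle maps over compact bases.

### What is new

The new step is the choice of the support functions $|\operatorname{tr}Q^2|$ and $|\det Q^2|$. With this choice the quadratic terms never arise, and no second derivative of $f$ enters the calculation. Both Bochner formulas are replaced by the single linear identity (3) below.

In addition, the maximum principle is arranged to need only the crude bounds in (B). Under (A), one explicit family of paths supplies these bounds. So neither a comparison theorem nor a discussion of the cut locus is needed.

I keep Ni's choice of frame and partial Laplacian, and Royden's averaging, which is reproved below. Support functions go back to Ahlfors [1] and Calabi [3], and the cutoff argument is of Cheng–Yau type [6]. Bounding a norm below by the modulus of a holomorphic function is the classical way to prove log-subharmonicity. For the log-subharmonicity of products of singular values of holomorphic matrices, see Aupetit [2].

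## 2. The local estimate

We may assume that $f$ is not constant. Set
$$
(u,a,b)=\Big(\sigma_\ell,\ \frac{\ell'+1}{2\ell'}\kappa,\ K\Big)\ \text{ in case (i)},\qquad
(u,a,b)=\Big(\pi_\ell^{1/\ell},\ \kappa,\ \frac K\ell\Big)\ \text{ in case (ii)}.
$$
In both cases we must prove $au\le b$.

**Lemma 1.** *If $u(x)>0$, there are an $\ell$-frame $e$ at $x$ and a smooth function $v$ near $x$ such that $0<v\le u$, $v(x)=u(x)$, and*
$$
\Delta_e\log v\ge au-b\quad\text{at }x.
$$

*Proof.* Write $\lambda_i$ for $\lambda_i(x)$, and let $k$ be the number of nonzero terms among $\lambda_1,\dots,\lambda_\ell$. Then $1\le k\le\ell'$, and $k=\ell$ in case (ii).

By the singular value decomposition, there are holomorphic normal coordinates $z$ at $x$ and $w$ at $f(x)$ in which the Jacobian matrix $f'(z)$ satisfies $f'(0)=D:=(\lambda_j\delta_{ij})$. Let $e_j=\partial/\partial z^j$ for $j\le\ell$. At $x$, the operator $\Delta_e$ equals $\Delta:=\sum_{j\le\ell}\partial_j\partial_{\bar j}$.

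**The support functions.** Let $G_M(z)$ and $G_N(z)$ be the Hermitian matrices of $g$ at $z$ and of $h$ at $f(z)$, with the convention $|\xi|^2=\xi^*G\xi$. Then
$$
P=G_N^{1/2}\,f'\,G_M^{-1/2}
$$
is the matrix of $\partial f$ in smooth unitary frames. Let $Q$ be its upper left $k\times k$ block, so that $Q(0)=\operatorname{diag}(\lambda_1,\dots,\lambda_k)$.

The $i$-th singular value $s_i(P)=\max_{\dim V=i}\min_{\xi\in V,\,|\xi|=1}|P\xi|$ cannot increase when rows or columns are deleted. Hence, near $x$,
$$
\begin{aligned}
|\operatorname{tr}Q^2|&\le\sum_{i,j}|Q_{ij}|^2=\sum_i s_i(Q)^2\le\sigma_\ell,\\
|\det Q^2|&=\prod_i s_i(Q)^2\le\pi_\ell\qquad(\text{when }k=\ell),
\end{aligned}\tag{1}
$$
with equality at $x$. Take $v=|\operatorname{tr}Q^2|$ in case (i) and $v=|\det Q^2|^{1/\ell}$ in case (ii). It remains to estimate $\Delta\log v$ at $0$.

**The expansion.** Both $G_M$ and $G_N$ are $I+O(|z|^2)$, so
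$$
P=f'+\tfrac12(G_N-I)D-\tfrac12D(G_M-I)+O(|z|^3).\tag{2}
$$
The term $f'$ is holomorphic, so $\bar\partial$ and $\Delta$ annihilate it. At $0$, for $i\le k$,
$$
\Delta g_{i\bar i}=-\sum_{j\le\ell}R^M_{i\bar ij\bar j},\qquad
\Delta(h_{i\bar i}\circ f)=-\sum_{j\le k}\lambda_j^2R^N_{i\bar ij\bar j}.
$$
Thus (2) gives, at $0$,
$$
\bar\partial Q=0,\qquad \Delta Q_{ii}=\tfrac12\lambda_ic_i,\qquad\text{where }\ 
c_i=\sum_{j\le\ell}R^M_{i\bar ij\bar j}-\sum_{j\le k}\lambda_j^2R^N_{i\bar ij\bar j}.\tag{3}
$$

If $F$ is a holomorphic function of matrices near $Q(0)$, then $\partial_{\bar j}F(Q)=dF_Q(\partial_{\bar j}Q)$. Applying $\partial_j$ and using $\bar\partial Q(0)=0$, we get $\Delta F(Q)=dF_Q(\Delta Q)$ at $0$. Apply this to $F=\log\operatorname{tr}Q^2$ and $F=\log\det Q^2$, and take real parts. At $0$,
$$
\begin{aligned}
\Delta\log|\operatorname{tr}Q^2|&=\operatorname{Re}\frac{2\operatorname{tr}(Q\,\Delta Q)}{\operatorname{tr}Q^2}=\frac1{\sigma_\ell}\sum_{i\le k}\lambda_i^2c_i,\\
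\Delta\log|\det Q^2|&=\operatorname{Re}\,2\operatorname{tr}(Q^{-1}\Delta Q)=\sum_{i\le k}c_i.
\end{aligned}\tag{4}
$$

**Case (i).** Let $\xi_1,\dots,\xi_k$ be independent standard complex Gaussians, so that $\mathbb E\,\xi_i\bar\xi_j\xi_p\bar\xi_q=\delta_{ij}\delta_{pq}+\delta_{iq}\delta_{pj}$. Put $Y=\sum_{i\le k}\lambda_i\xi_i\,\partial/\partial w^i$ and take expectations in $R^N(Y,\bar Y,Y,\bar Y)\le-\kappa|Y|^4$. The Kähler symmetry $R_{i\bar jj\bar i}=R_{i\bar ij\bar j}$ and Cauchy–Schwarz give
$$
2\sum_{i,j\le k}\lambda_i^2\lambda_j^2R^N_{i\bar ij\bar j}
\le-\kappa\Big(u^2+\sum_{i\le k}\lambda_i^4\Big)
\le-\kappa\Big(1+\frac1k\Big)u^2\le-2au^2.
$$
Together with $\operatorname{Ric}^M_\ell\ge-K$, this yields $\sum_i\lambda_i^2c_i\ge-Ku+au^2$. By (4), $\Delta\log v\ge au-b$.

**Case (ii).** Here $k=\ell$. By (4), the curvature hypotheses and the arithmetic–geometric mean inequality,
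$$
\ell\,\Delta\log v=\sum_{i,j\le\ell}R^M_{i\bar ij\bar j}-\sum_{j\le\ell}\lambda_j^2\sum_{i\le\ell}R^N_{i\bar ij\bar j}
\ge-K+\kappa\sum_{j\le\ell}\lambda_j^2\ge\ell(au-b).\qquad\square
$$

If $M$ is compact, the theorem already follows: a positive maximum of $u$ is a local maximum of $v$, so $0\ge au-b$ there.

## 3. The global argument

**Lemma 2.** *Under (A) or (B), there are a proper continuous function $\rho:M\to[1,\infty)$ and a constant $C$ with the following property. Near each $x\in M$ there is a $C^2$ function $\tilde\rho\ge\rho$ such that, at $x$,*
$$
\tilde\rho=\rho,\qquad|\partial\tilde\rho|\le C\rho,\qquad\Delta_e\tilde\rho\le C\rho\quad\text{for every $\ell$-frame }e.
$$

*Proof.* Under (B), take $\tilde\rho=\rho$.

Under (A), fix $o\in M$ and put $\rho=1+d(o,\cdot)^2$, which is proper by completeness. Let $\gamma:[0,1]\to M$ be a minimizing geodesic from $o$ to $x$, of speed $r=d(o,x)$. For a small real parallel field $W$ along $\gamma$, define
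$$
\tilde\rho\big(\exp_xW(1)\big)=1+\int_0^1\Big|\frac d{dt}\exp_{\gamma(t)}\big(tW(t)\big)\Big|^2dt .
$$
This is a smooth function near $x$. The integral is the energy of a path from $o$ to $\exp_xW(1)$, so $\tilde\rho\ge\rho$, with equality at $x$. The first and second variation formulas for energy give $|\nabla\tilde\rho|=2r\le\rho$ at $x$, and
$$
\tfrac12\nabla^2\tilde\rho\big(W(1),W(1)\big)=|W|^2-\int_0^1t^2\langle R(W,\dot\gamma)\dot\gamma,W\rangle\,dt.\tag{5}
$$
There is no boundary term, because the curves $s\mapsto\exp_{\gamma(t)}(stW(t))$ are geodesics.

Extend $e_j$ to a parallel field $E_j=(W_j-\sqrt{-1}JW_j)/\sqrt2$ along $\gamma$, and put $X=(\dot\gamma-\sqrt{-1}J\dot\gamma)/\sqrt2$. Add (5) for $W=W_j$ and $W=JW_j$. Since $g$ is Kähler, the left sides add up to $\partial\bar\partial\tilde\rho(e_j,\bar e_j)$, and the two curvatures add up to $R^M(X,\bar X,E_j,\bar E_j)$. Summing over $j$ gives
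$$
\Delta_e\tilde\rho=2\ell-\int_0^1t^2\sum_{j\le\ell}R^M(X,\bar X,E_j,\bar E_j)\,dt\le2\ell+\frac{Br^2}3.
$$
So $C=2\ell+B$ works. $\square$

**Proof of the Theorem.** Fix $y\in M$ with $u(y)>0$. Let $\eta=1-\varepsilon\log\rho$, with $\varepsilon>0$ so small that $\eta(y)>0$. On the compact set $\{\eta\ge0\}$, the function $\eta^2u$ attains a positive maximum at some point $x$. There $u>0$ and $0<\eta\le1$.

Take $e$, $v$ and $\tilde\rho$ at $x$ from Lemmas 1 and 2, and put $\tilde\eta=1-\varepsilon\log\tilde\rho$. Near $x$ we have $0<\tilde\eta\le\eta$ and $0<v\le u$, with equality at $x$. So $\tilde\eta^2v$ has a local maximum at $x$. Also $|\partial\tilde\eta|\le C\varepsilon$ and $\Delta_e\tilde\eta\ge-C\varepsilon$ at $x$. Therefore, at $x$,
$$
0\ge\Delta_e\log(\tilde\eta^2v)\ge au-b-\frac{2C\varepsilon}{\eta}-\frac{2C^2\varepsilon^2}{\eta^2}.
$$
Multiplying by $\eta(x)^2$, and using $\eta(x)\le1$ and $b\ge0$, we obtain
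$$
a\,\eta(y)^2u(y)\le a\,\eta(x)^2u(x)\le b+2C\varepsilon+2C^2\varepsilon^2 .
$$
As $\varepsilon\to0$ we have $\eta(y)\to1$, so $au(y)\le b$. This proves (i) and (ii). $\square$

**Remark.** The proof does not produce the nonnegative second-derivative terms of the Bochner formulas. The estimates do not need them, but they remain useful in the study of equality, as in [5].
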